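\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\jJ}{\mathcal J}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\imag}{\mathbf i}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Im}{\operatorname{Im}}

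\title[Finite groups acting on tame almost complex manifolds]
{Finite groups acting on tame almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group is Jordan if its finite subgroups have abelian subgroups of
uniformly bounded index. Let $X$ be a closed manifold and let $J$ be an
almost complex structure on $X$ which is tamed by a symplectic form. We prove
that the automorphism group of $(X,J)$ is Jordan, with a constant which is
locally bounded as $J$ varies in the $C^2$ topology. This settles the tame
case of a question of Mundet i Riera in all dimensions, and it removes the
integrability hypothesis from Kim's theorem on compact K\"ahler manifolds.

The proof has two ingredients. The first is a B\'ezout inequality which bounds
the volume of the fixed point set of a finite group of automorphisms, as well
as the first Chern classes of its normal eigenbundles. The second bounds the
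order of the commutators in a finite group acting on a line bundle in terms of
a few intersection numbers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $X$ be a closed connected manifold with an almost complex structure $J$,
and let $\Aut(X,J)$ be the group of diffeomorphisms of $X$ which preserve $J$.
One says that $J$ is {\it tame} if there is a closed $2$-form $\omega$ such
that $\omega(\xi,J\xi)>0$ for all nonzero $\xi\in TX$. Such a form is
symplectic, and every symplectic form tames an infinite dimensional family of
almost complex structures.

If $(X,J)$ is a K\"ahler manifold then $\Aut(X,J)$ is well understood. By the
theorem of Fujiki \cite{Fuj} and Lieberman \cite{L}, the stabiliser of a
K\"ahler class is a Lie group with finitely many components, so most questions
on finite groups of automorphisms become questions on compact Lie groups.
That theorem rests on the complex analytic structure of the space of cycles
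of $X\times X$, and we know of no substitute for this structure when $J$ is
merely smooth. Nor can one expect $\Aut(X,J)$ to preserve a Riemannian metric,
as the product of $\CC P^1$ with any tame manifold shows.

Our aim is to prove that the main consequence of the theorem of Fujiki and
Lieberman for finite groups holds nevertheless for every tame $J$.

\subsection{The Jordan property}
Following Popov \cite{Po}, we call a group {\it Jordan} if there is a number
$C$ such that each of its finite subgroups has an abelian subgroup of index at
most $C$. Jordan's classical theorem says that $\GL(n,\CC)$ has this property.
Csik\'os, Pyber and Szab\'o \cite{CPS1}, adapting a construction of Zarhin
\cite{Z}, showed that $\Diff(T^2\times S^2)$ does not. Mundet i Riera then
proved in \cite{M1} that $\Symp(T^2\times S^2,\omega)$ is Jordan for every
$\omega$, so that fixing a geometric structure can restore the property. In
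\cite[Question 2.4]{M3} he asks, among other things, whether the automorphism
group of a compact almost complex manifold is always Jordan.

For integrable $J$ the answer is affirmative for projective varieties (Meng and
Zhang \cite{MZ}), for K\"ahler manifolds (Kim \cite{K}), in Fujiki's class
$\mathcal C$ (Meng, Perroni and Zhang \cite{MPZ}), for surfaces (Prokhorov and
Shramov \cite{PS}), and for some special families listed in \cite[\S 2]{M3}.
Without integrability it is affirmative in real dimension four (Mundet i Riera
and S\'aez-Calvo \cite{MS}). In higher dimensions the results known to us need
a hypothesis on the topology of $X$. Either $\Diff(X)$ is itself Jordan, which
happens for example if $\chi(X)\neq0$ (see \cite[Theorem 2.2]{M3}), or $J$ is
tame and $b_1(X)=0$, in which case one can combine the main result of
\cite{M2} with Moser's stability. Our theorem has no hypothesis of this kind.

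\begin{theorem}
\label{thm:main}
If $J$ is a tame almost complex structure on a closed connected manifold $X$,
then $\Aut(X,J)$ is Jordan.
\end{theorem}

The constant cannot be chosen in terms of $X$ alone. Indeed, let $L$ be a line
bundle of even degree $m>0$ on an elliptic curve. The K\"ahler surface
$\PP(L\oplus\CC)$ is diffeomorphic to $T^2\times S^2$, and it carries an
effective holomorphic action of a Heisenberg group whose abelian subgroups have
index at least $m$ (see \cite{Z,CPS1}). What we can prove is that the constant
depends only on crude bounds for $J$. Fix a Riemannian metric on $X$. For a
symplectic form $\omega$ and a number $K\geq1$, let $\jJ_K(\omega)$ be the set
of almost complex structures $J$ satisfying
$$\|J\|_{C^2}\leq K,\qquad \omega(\xi,J\xi)\geq K^{-1}|\xi|^2
\quad\text{for all }\xi\in TX.$$

\begin{theorem}
\label{thm:uniform}
Let $(X,\omega)$ be a closed connected symplectic manifold and let $K\geq1$.
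There is a constant $C$ such that, for every $J\in\jJ_K(\omega)$, every finite
subgroup of $\Aut(X,J)$ has an abelian subgroup of index at most $C$.
\end{theorem}

A complex manifold whose complex structure is tame is called Hermitian
symplectic. K\"ahler manifolds are examples.

\begin{corollary}
\label{cor:families}
Let $\pi:\mathcal X\to B$ be a proper holomorphic submersion with connected
fibers, and suppose that $\pi^{-1}(b_0)$ is Hermitian symplectic. Then the
groups of biholomorphisms of the fibers $\pi^{-1}(b)$, for $b$ in a
neighborhood of $b_0$, are Jordan with a common constant.
\end{corollary}

We do not answer \cite[Question 2.4]{M3} for structures which are not tame,
whether integrable or not. The taming form is used at every step below.

The plan of the proof is taken from \cite{M1}. There, a finite group acting on
$T^2\times S^2$ is studied through its action on the normal bundle of a fixed
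torus. The degree of this bundle controls how far the group is from being
abelian, and the degree is bounded because $J$-complex tori have positive area.
Both steps use that $X$ has dimension four, and both have to be replaced.

To bound the degrees we apply positivity of volume to the graph of the action,
after blowing up the diagonal in a power of $X$
(Proposition \ref{prop:bezout}). This is modelled on the bounds for Segre
classes in the refined B\'ezout theorem \cite[Chapter 12]{Ful}. In general $J$
does not lift to the complex blow up, but the usual form of the symplectic blow
up tames $J$ away from the diagonal, and this is all we need.

To pass from degrees to commutators we need a version of \cite[\S 2.6]{M1} in
which the torus is replaced by an arbitrary symplectic submanifold
(Proposition \ref{prop:line-bundle}). We obtain it from the integrality of two
characteristic numbers of a bundle over $T^2$. It is a topological counterpart
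of the description of the commutator pairing of a theta group
\cite[\S 23]{Mum}. The idea of using a prequantum line bundle to find fixed
points comes from \cite{M2}. The reduction to $p$-groups uses the main theorem
of \cite{CPS2}, which depends on the classification of finite simple groups.

Section \ref{s:uniform} contains the proof of Theorem \ref{thm:uniform}.
Theorem \ref{thm:main} and Corollary \ref{cor:families} are deduced from it in
Section \ref{s:main}.

\subsection{Notation and conventions}
Manifolds, actions and almost complex structures are smooth, and $\dim X=2n$.
A submanifold is $J$-complex if its tangent spaces are $J$-invariant, and it is
then oriented by $J$. If a finite group $H\subset\Aut(X,J)$ is given, each
component $F$ of the fixed point set $X^H$ is a closed $J$-complex submanifold.
We identify its normal bundle $N$ with the unique $H$-invariant complement of
$TF$ in $TX|_F$. Since $X$ is connected, $H$ acts effectively on each fiber of
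$N$. We write $\PP(N)$ for the bundle of complex lines in $N$. The Chern form
of a unitary connection with curvature $R$ is
$\frac{\imag}{2\pi}\operatorname{tr}R$. A real cohomology class is integral if
it comes from a class with integer coefficients, and we often omit the symbol
$\wedge$.

\section{Proof of Theorem \ref{thm:uniform}}
\label{s:uniform}

\subsection{}
\label{ss:proof}
In this subsection we deduce the theorem from two lemmas and three
propositions, to which the rest of the section is devoted.

A closed form which is close enough to $\omega$ satisfies the taming inequality
with constant $2K$ for all $J\in\jJ_K(\omega)$. Choosing such a form in a
rational class and multiplying it by a positive integer, we may assume that
$[\omega]$ is integral. Fix a Hermitian line bundle $L\to X$ whose real Chern
class is $[\omega]$, and closed $1$-forms $\eta_i$ which represent a basis of
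$H^1(X;\ZZ)$. From now on $J\in\jJ_K(\omega)$. We call a quantity {\it bounded}
if its absolute value has an upper bound which depends only on $X$, the metric,
$\omega$, the forms $\eta_i$ and $K$. In particular the bound does not depend on
$J$, on the finite group under consideration, or on any prime number.

It is enough to find $C_0$ such that, for all primes $p$, each finite
$p$-subgroup of $\Aut(X,J)$ has an abelian subgroup of index at most $C_0$.
Indeed, these $p$-subgroups are then abelian when $p>C_0$. A finite nilpotent
subgroup, being the product of its Sylow subgroups, has an abelian subgroup of
index at most $C_0^{C_0}$, and the theorem follows from (1) in
Lemma \ref{lemma:known}.

So let $\Gamma\subset\Aut(X,J)$ be a finite $p$-group. By (3) in
Lemma \ref{lemma:known} we may assume, passing to a subgroup of bounded index,
that $\Gamma$ acts trivially on $H^*(X;\ZZ)$. By
Proposition \ref{prop:descent} there is a component $F$ of the fixed point set
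of some subgroup of $\Gamma$, and a subgroup $\Gamma_1\subseteq\Gamma$ of
bounded index which preserves $F$ and whose image in $\Diff(F)$ is abelian. Let
$$H=\{g\in\Gamma\mid gx=x\text{ for all }x\in F\}.$$
Then $F$ is a component of $X^H$ and $\Gamma_1$ normalizes $H$. Replacing
$\Gamma_1$ by $\Gamma_1H$ we may assume that $H\subseteq\Gamma_1$. The quotient
$\Gamma_1/H$ is abelian.

The group $H$ embeds in $\GL(n,\CC)$, so by (5) in Lemma \ref{lemma:known} it
has a characteristic abelian subgroup $A$ of bounded index. If $F$ is a point
then $\Gamma_1=H$, and $A$ is the required subgroup. If $F=X$ then $\Gamma_1$
is abelian. Suppose then that $\dim F=2d$ with $0<d<n$, and split the normal
bundle of $F$ according to the characters of $A$:
$$N=\bigoplus_{\chi}N_{\chi}.$$
Since $A$ is normal in $\Gamma_1$, the group $\Gamma_1$ permutes the nonzero
summands, of which there are at most $n$. Let $\Gamma_2$ consist of the elements
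of $\Gamma_1$ which preserve every $N_\chi$, act trivially on $H^1(F;\ZZ)$, and
are central modulo $A$. Each of the three conditions defines a subgroup of
bounded index. For the second this follows from (3) and (4) in
Lemma \ref{lemma:known}. For the third it follows from (2) in
Lemma \ref{lemma:known} and (1) in Lemma \ref{lemma:groups}, because the
commutator subgroup of $\Gamma_1/A$ lies in $H/A$.

Fix $\chi$ with $N_\chi\neq0$ and let $\lambda=c_1(N_\chi)$.
Proposition \ref{prop:bezout} says that the volume of $F$ is bounded and that
$\lambda$ is represented by a form of bounded $L^1$ norm. Hence the integers
\begin{equation}
\label{eq:numbers}
\int_F\omega^d,\qquad\int_F\lambda\,\omega^{d-1},\qquad
\int_F\eta_i\eta_j\,\omega^{d-1},\qquad
\int_F\lambda\,\eta_i\eta_j\,\omega^{d-2}
\end{equation}
are bounded (we define the last ones to be $0$ if $d=1$). So there are only
finitely many possibilities for them.

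Let $a,b\in\Gamma_2$. The commutator $[a,b]$ belongs to $A$, and it acts on the
line bundle $\det N_\chi$ as multiplication by $\chi([a,b])^{\rk N_\chi}$. By
Proposition \ref{prop:line-bundle} this root of unity has bounded order. This
holds for every $\chi$ occurring in $N$, and $A$ acts effectively on $N$, so
$[a,b]$ has bounded order. Thus $[\Gamma_2,\Gamma_2]\subseteq A$ is an abelian
group of bounded exponent. By (2) in Lemma \ref{lemma:known} its order is
bounded. By (1) in Lemma \ref{lemma:groups} the center of $\Gamma_2$ has bounded
index in $\Gamma_2$, hence in $\Gamma$. This proves Theorem \ref{thm:uniform}.

\subsection{Lemmas on finite groups and their actions}

We first list the results which we quote.

\begin{lemma}
\label{lemma:known}
Let $X$ be a closed manifold.
\begin{enumerate}
\item Each finite subgroup of $\Diff(X)$ has a nilpotent subgroup whose index
is at most a constant depending only on $X$.
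\item There is a number $r\geq 1$, depending only on $X$, such that each finite
subgroup of $\Diff(X)$ is generated by $r$ elements.
\item For any finitely generated abelian group $M$, there is an upper bound for
the orders of the finite subgroups of $\Aut(M)$.
\item If a finite $p$-group $H$ acts on $X$ then
$\dim H^*(X^H;\FF_p)\leq\dim H^*(X;\FF_p)$. In particular the number of
components of $X^H$ and their Betti numbers are at most a constant depending
only on $X$.
\item Each finite subgroup of $\GL(n,\CC)$ has a characteristic abelian
subgroup whose index is at most a constant depending only on $n$.
\end{enumerate}
\end{lemma}

Statement (1) is \cite[Theorem 1.3]{CPS2}. Statement (2) is a consequence of the
theorem of Mann and Su, see \cite[Theorem 7.6]{M3}. Statement (3) follows from
Minkowski's theorem on $\GL(m,\ZZ)$, and (4) is the Smith inequality
\cite[Chapter III]{Br}. Statement (5) combines Jordan's theorem with that of
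Chermak and Delgado \cite[Theorem 1.41]{I}, by which a finite group with an
abelian subgroup of index $j$ has a characteristic abelian subgroup of index at
most $j^2$. We keep the meaning of $r$ for the rest of the paper.

\begin{lemma}
\label{lemma:groups}
Let $G$ be a finite group all of whose subgroups are generated by $r$ elements.
\begin{enumerate}
\item The center of $G$ has index at most $|[G,G]|^r$.
\item If $G$ is a $p$-group all of whose elements have order at most $V\in\ZZ$,
then $|G|\leq V^r\cdot(V^r)!$.
\end{enumerate}
\end{lemma}
\begin{proof}
A conjugacy class lies in a coset of $[G,G]$, so each centralizer has index at
most $|[G,G]|$. Intersecting the centralizers of $r$ generators gives (1). For
(2), let $B$ be a maximal abelian normal subgroup of $G$. Then $|B|\leq V^r$.
Since $G$ is a $p$-group, $B$ is its own centralizer, so $G/B$ embeds in
$\Aut(B)$.
\end{proof}

\subsection{Volumes and Chern classes of fixed point sets}

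\begin{prop}
\label{prop:bezout}
Let $H\subset\Aut(X,J)$ be a finite group which fixes $[\omega]$, and let $F$ be
a component of $X^H$ with normal bundle $N$. Then the volume of $F$ is bounded.
Furthermore, if $N=\bigoplus N_\chi$ is the decomposition given by the
characters of an abelian subgroup of $H$, then each $c_1(N_\chi)$ is represented
by a closed $2$-form $\gamma_\chi$ such that $\int_F|\gamma_\chi|\,d\vol$ is
bounded.
\end{prop}

The proof takes up this subsection. We may assume that $H\neq\{1\}$. The letters
$c$ and $C$ denote positive constants which depend only on the data fixed in
Subsection \ref{ss:proof}, and whose values may change from line to line.

\begin{lemma}
\label{lemma:linear}
Let $W\subseteq T_xX$ be a $J$-invariant subspace of dimension $2d\geq2$, and
let $\beta$ be a nonnegative $(1,1)$-form on $W$. Then on $W$ we have
$$\omega^d\geq c\vol_W,\qquad \beta\wedge\omega^{d-1}\geq c\,|\beta|\vol_W.$$
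\end{lemma}
\begin{proof}
The $2$-forms on $W$ which tame $J$ are nondegenerate, and they form a convex
set which contains the positive $(1,1)$-forms. Hence $\omega^d>0$ on $W$.
Applying this to the kernel of a nonzero $(1,0)$-form $\theta$ on $W$ we get
$\imag\theta\wedge\ov\theta\wedge\omega^{d-1}>0$. The tuples $(x,J_x,W,\theta)$
with $|\theta|=1$ and $J_x$ subject to the pointwise bounds defining
$\jJ_K(\omega)$ form a compact set, so both inequalities are uniform. Finally,
$\beta$ is a sum of forms $\imag\theta\wedge\ov\theta$.
\end{proof}

\subsubsection{An invariant Cauchy--Riemann operator}
The complex bundle $TX$ has a canonical Cauchy--Riemann operator (see
\cite{Ga}). For vector fields $\xi,s$ put
$$\delta_\xi s=\tfrac12\big([\xi,s]+J[J\xi,s]\big),\qquad
\dbar_\xi s=\tfrac12\big(\delta_\xi s-J\delta_\xi(Js)\big).$$
Both expressions are tensorial and antilinear in $\xi$. The second is complex
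linear in $s$ and satisfies $\dbar(us)=\dbar u\otimes s+u\,\dbar s$ for every
complex function $u$. Being defined in terms of $J$ alone, $\dbar$ is preserved
by $\Aut(X,J)$.

Give $TX$ the Hermitian metric whose squared norm is
$\frac12(|\xi|^2+|J\xi|^2)$, which is uniformly equivalent to the fixed metric.
Let $D$ be the unique unitary connection whose $(0,1)$-part is $\dbar$. We do not
claim that the metric or $D$ is $H$-invariant. Since $\|J\|_{C^2}\leq K$, the
coefficients of $D$ in a fixed finite atlas are bounded, and so is its
curvature.

As $F$ is $J$-complex, $\dbar$ restricts to a Cauchy--Riemann operator on
$TX|_F$. It commutes with the action of $H$ on this bundle, hence with the action
of the group algebra $\CC[H]$. The projections of $TX|_F$ to $N$ and to $N_\chi$
are given by elements of $\CC[H]$. Therefore
\begin{equation}
\label{eq:invariant}
N\text{ and all the }N_\chi\text{ are preserved by }\dbar.
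\end{equation}

\subsubsection{Blowing up the diagonal}
Let $Y=X^{r+1}$, with the product almost complex structure $J_Y$ and the form
$\Omega$ equal to the sum of the pullbacks of $\omega$ from the factors. Let
$\Delta\simeq X$ be the set of points all of whose coordinates are equal. Let
$\nu=(TX)^{\oplus r}$, with the metric and the connection $D$ induced from $TX$.
Using the exponential map of the fixed Riemannian metric, we identify a
neighborhood of the zero section of $\nu$ with a neighborhood of $\Delta$ by
$$(x;v_1,\dots,v_r)\mapsto(x,\exp_xv_1,\dots,\exp_xv_r).$$
The connection splits a tangent vector $\xi$ at $v\in\nu$ into a horizontal part
$\xi^h$ and a vertical part. Let $J_0$ be the almost complex structure on $\nu$
which is $J$ on horizontal vectors and $\imag$ on vertical vectors. It induces an
almost complex structure on $\PP(\nu)$, denoted by the same symbol. Along the
zero section $J_0=J_Y$, so near it we have
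\begin{equation}
\label{eq:J-J0}
|J_Y-J_0|\leq C|v|.
\end{equation}

Let $v$ also denote the tautological section over $\nu$, and take Hermitian
products to be linear in the first variable. Away from the zero section define
$$\alpha=\frac{\Im\la Dv,v\ra}{2\pi|v|^2},\qquad\sigma=d\alpha.$$
The form $\alpha$ is invariant under dilations and has integral $1$ on each orbit
of $S^1$. The form $\sigma$ descends to $\PP(\nu)$, where it represents
$c_1(\mathcal O(1))$. If $\xi^\perp$ is the component of the vertical part of
$\xi$ orthogonal to $\CC v$, and $R$ is the curvature of $\nu$, then
\begin{equation}
\label{eq:sigma}
\sigma(\xi,\zeta)=\frac{\Im\la\zeta^\perp,\xi^\perp\ra}{\pi|v|^2}
+\frac{\Im\la R(\xi^h,\zeta^h)v,v\ra}{2\pi|v|^2}.
\end{equation}
Fix a function $\psi$ on $Y$ which is supported in the tubular neighborhood and
is equal to $1$ near $\Delta$. Define on $Y\setminus\Delta$ the closed forms
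$$\Omega_t=\Omega+t\,d(\psi\alpha).$$

\begin{lemma}
\label{lemma:tame}
There is some $\epsilon>0$, independent of $J\in\jJ_K(\omega)$, such that for
$0<t\leq\epsilon$ the form $\Omega_t$ tames $J_Y$ on $Y\setminus\Delta$ and the
form $(r+1)\omega+t\sigma$ tames $J_0$ on $\PP(\nu)$.
\end{lemma}
\begin{proof}
By (\ref{eq:sigma}),
$$\sigma(\xi,J_0\xi)\geq\frac{|\xi^\perp|^2}{\pi|v|^2}-C|\xi^h|^2,$$
which gives the second claim. By (\ref{eq:J-J0}) and (\ref{eq:sigma}) we have,
near $\Delta$,
$$\sigma(\xi,J_Y\xi)\geq\frac{|\xi^\perp|^2}{\pi|v|^2}
-C\,\frac{|\xi^\perp|}{|v|}\,|\xi|-C|\xi|^2.$$
Completing the square, the right hand side is at least $-C|\xi|^2$ for a larger
$C$. Outside a fixed neighborhood of $\Delta$ the form $d(\psi\alpha)$ is bounded.
Since $\Omega(\xi,J_Y\xi)\geq c|\xi|^2$, the first claim follows.
\end{proof}

\begin{lemma}
\label{lemma:segre}
Let $\dim F=2d$. Then $\int_F\omega^d$ is bounded, and so is
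$\int_Fc_1(N)\,\omega^{d-1}$ if $d\geq1$.
\end{lemma}
\begin{proof}
Choose generators $h_1,\dots,h_r$ of $H$ and consider the pseudoholomorphic
embedding
$$f:X\to Y,\qquad f(x)=(x,h_1x,\dots,h_rx).$$
We have $f^{-1}(\Delta)=X^H$. Along $F$, the derivative of $f$ induces on normal
bundles the map
$$N\to\nu|_F,\qquad s\mapsto(h_1s-s,\dots,h_rs-s).$$
This map is injective and complex linear, and it commutes with $\dbar$. We use it
to regard $N$ as a subbundle of $\nu|_F$, which by (\ref{eq:invariant}) is
preserved by $\dbar$.

The total space of $N$ is then $J_0$-complex. Indeed, if $s$ is a section of $N$,
the tangent space of $N$ at $s(x)$ consists of the vectors with horizontal part
$\xi\in T_xF$ and vertical part in $D_\xi s+N_x$, and
$D_{J\xi}s-\imag D_\xi s=-2\imag\,\dbar_\xi s$ belongs to $N_x$. Hence $\PP(N)$
is a $J_0$-complex submanifold of $\PP(\nu)$, of dimension $2n-2$. By
Lemma \ref{lemma:tame} the polynomial
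$$q_F(t)=\int_{\PP(N)}\big((r+1)\omega+t\sigma\big)^{n-1}$$
is positive on $(0,\epsilon]$. The same is true for every other component of
$X^H$.

Let $\widehat X$ and $\widehat Y$ be the real oriented blow ups of $X$ along $X^H$
and of $Y$ along $\Delta$. These are compact manifolds whose boundaries are the
bundles of normal rays. The forms $\psi\alpha$ and $\Omega_t$ extend smoothly to
$\widehat Y$, and the restriction of $\Omega_t$ to $\partial\widehat Y$ is the
pullback of $(r+1)\omega+t\sigma$. Since $f$ is injective on normal bundles, it
lifts to a smooth map $\widehat X\to\widehat Y$. Put
$$P(t)=\int_{\widehat X}f^*\Omega_t^n.$$
By Lemma \ref{lemma:tame} the form $f^*\Omega_\epsilon$ tames $J$ on
$X\setminus X^H$, so $P(\epsilon)>0$. Since $H$ fixes $[\omega]$, we have
$P(0)=(r+1)^n\int_X\omega^n$. Stokes' theorem, followed by integration along the
orbits of $S^1$, gives
$$P'(t)=n\int_{\partial\widehat X}f^*(\alpha\wedge\Omega_t^{n-1})
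=-n\sum_{F'}q_{F'}(t),$$
where $F'$ runs over the components of $X^H$. The sign appears because the
outward normal of $\widehat X$ points towards $X^H$. All the summands are
positive, so
$$\int_0^\epsilon|q_F(t)|\,dt\leq\frac{P(0)-P(\epsilon)}{n}
\leq\frac{(r+1)^n}{n}\int_X\omega^n.$$
All norms on the space of polynomials of degree less than $n$ are equivalent, so
the coefficients of $q_F$ are bounded.

Let $k=n-d$ be the rank of $N$. Integration along the fibers of $\PP(N)\to F$
sends $[\sigma]^{k-1}$ to $1$ and $[\sigma]^k$ to $-c_1(N)$. So the coefficients
of $t^{k-1}$ and (if $d\geq1$) of $t^k$ in $q_F$ are
$$\binom{n-1}{k-1}(r+1)^d\int_F\omega^d,\qquad
-\binom{n-1}{k}(r+1)^{d-1}\int_Fc_1(N)\,\omega^{d-1}.$$
The lemma follows.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:bezout}}
There is nothing to prove if $F$ is a point, so let $d\geq1$. The volume of $F$
is bounded by Lemmas \ref{lemma:linear} and \ref{lemma:segre}.

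Give $N_\chi\subset TX|_F$ the connection obtained from $D$ by orthogonal
projection, and let $\gamma_\chi$ be its Chern form. By (\ref{eq:invariant}) the
second fundamental form of $N_\chi$ has type $(1,0)$. Write it, in local unitary
frames, as a matrix $(S_{kl})$ of $(1,0)$-forms. The Gauss equation gives
$$\gamma_\chi=\rho_\chi-\beta_\chi,\qquad
\beta_\chi=\frac{\imag}{2\pi}\sum_{k,l}S_{kl}\wedge\ov{S_{kl}},$$
where $\rho_\chi$ is $\frac{\imag}{2\pi}$ times the trace of the block of the
curvature of $D$ corresponding to $N_\chi$. Thus $|\rho_\chi|\leq C$, and
$\beta_\chi$ is a nonnegative $(1,1)$-form. The classes of the forms
$\gamma_\chi$ add up to $c_1(N)$. By Lemma \ref{lemma:linear},
\begin{align*}
c\sum_\chi\int_F|\beta_\chi|\,d\vol
&\leq\sum_\chi\int_F\beta_\chi\,\omega^{d-1}\\
&=\sum_\chi\int_F\rho_\chi\,\omega^{d-1}-\int_Fc_1(N)\,\omega^{d-1}.
\end{align*}
The last expression is bounded, by the bound on the volume of $F$ and by
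Lemma \ref{lemma:segre}. Hence $\int_F|\gamma_\chi|\,d\vol$ is bounded.
\qed

\subsection{Construction of an invariant submanifold with abelian action}
\label{ss:descent}

In this subsection and the next, $\Gamma\subset\Aut(X,J)$ is a finite $p$-group
which acts trivially on $H^*(X;\ZZ)$. Let $\omega_\Gamma$ be the average of
$\omega$ over $\Gamma$. It is cohomologous to $\omega$, so it is the Chern form of
a unitary connection $\nabla$ on $L$.

For $g\in\Gamma$ the bundle $g^*L$ is isomorphic to $L$, and $g^*\nabla$ has the
same curvature as $\nabla$. So the two connections differ by a closed $1$-form.
Consequently there is a unique $\phi(g)\in H^1(X;\RR)/H^1(X;\ZZ)$ such that the
holonomy of $\nabla$ satisfies
\begin{equation}
\label{eq:flux}
\hol(g\gamma)=e^{2\pi\imag\la\phi(g),\gamma\ra}\hol(\gamma)
\end{equation}
for every loop $\gamma$ in $X$. Since $\Gamma$ acts trivially on $H^1(X;\RR)$, the
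map $\phi$ is a morphism of groups. It is a version of the flux morphism. Its
target is abelian, so $\phi$ vanishes on $[\Gamma,\Gamma]$.

\begin{lemma}
\label{lemma:divides}
Let $g\in\Ker\phi$ preserve a closed connected $J$-complex submanifold $F$ of
dimension $2d$, and let $m$ be the order of $g|_F$. If the group generated by
$g|_F$ acts freely on $F$, then $m$ divides the positive integer $\int_F\omega^d$.
\end{lemma}
\begin{proof}
By (\ref{eq:flux}), $g$ lifts to a unitary automorphism of $L$ which preserves
$\nabla$. Over $F$ the $m$-th power of this lift is multiplication by a constant,
and after multiplying the lift by a scalar we may assume that the constant is $1$.
Then $L|_F$ is the pullback of a line bundle by the covering $F\to F/\la g\ra$,
which has degree $m$.
\end{proof}

\begin{prop}
\label{prop:descent}
There is a component $F$ of the fixed point set of a subgroup of $\Gamma$, and a
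subgroup of $\Gamma$ of bounded index which preserves $F$ and has abelian image in
$\Diff(F)$.
\end{prop}
\begin{proof}
Consider pairs $(F,G)$, where $F$ is a component of $X^H$ for some subgroup
$H\subseteq\Gamma$ and $G\subseteq\Gamma$ is a subgroup preserving $F$. By
Proposition \ref{prop:bezout} there is a bounded integer $V$ such that
$\int_F\omega^{\dim F/2}\leq V$ for all such pairs. Put $V'=V^r\cdot(V^r)!$.

Given a pair $(F,G)$, let $\ov G$ be the image of $G$ in $\Diff(F)$ and let
$E=[\ov G,\ov G]$. Every element of $E$ is induced by an element of $\Ker\phi$.
Suppose that $|E|>V'$. We claim that some $z\in E\setminus\{1\}$ has a fixed point
in $F$ and has at most $VV'$ conjugates in $\ov G$.

If $p>V$, take $z\in E$ of order $p$ and central in $\ov G$. It exists because $E$
is a nontrivial normal subgroup of a $p$-group, and it has a fixed point by
Lemma \ref{lemma:divides}. If $p\leq V$, use a chief series of $\ov G$ through $E$
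to find a normal subgroup $E'$ of $\ov G$ with $E'\subseteq E$ and
$V'<|E'|\leq pV'$. By (2) in Lemma \ref{lemma:groups}, $E'$ has an element of
order greater than $V$. By Lemma \ref{lemma:divides} a nontrivial power $z$ of
this element has a fixed point. All the conjugates of $z$ lie in $E'$, so the
claim is proved.

Let $g\in G$ induce $z$, and let $F'$ be a component of $F^z$. Then
$\dim F'<\dim F$. The components of $F^z$ are components of the fixed point set of
the $p$-group $\la H,g\ra$, so their number is bounded by (4) in
Lemma \ref{lemma:known}. They are permuted by the centralizer of $z$. Hence a
subgroup $G'\subseteq G$ of bounded index preserves $F'$, and we have a new pair
$(F',G')$.

Starting from $(X,\Gamma)$, after at most $n$ steps we reach a pair $(F,G)$ such
that $[\Gamma:G]$ is bounded and $|E|\leq V'$. By (1) in Lemma \ref{lemma:groups},
the preimage in $G$ of the center of $\ov G$ has the required properties.
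\end{proof}

\subsection{Finite groups of automorphisms of a line bundle over a $J$-complex
submanifold}

We keep the notation of Subsection \ref{ss:descent}.

\begin{prop}
\label{prop:line-bundle}
Let $F\subseteq X$ be a closed connected $J$-complex submanifold of dimension
$2d\geq2$. Let $G\subseteq\Gamma$ be a subgroup which preserves $F$, has abelian
image in $\Diff(F)$, and acts trivially on $H^1(F;\ZZ)$. Suppose that the action of
$G$ lifts to a complex line bundle $\Lambda\to F$, and let $\lambda=c_1(\Lambda)$.
There is a positive integer $e$, depending only on $d$ and on the numbers
{\rm(\ref{eq:numbers})}, such that for all $a,b\in G$ the commutator $[a,b]$ acts
on $\Lambda$ as multiplication by an $e$-th root of unity.
\end{prop}
\begin{proof}
Fix $a,b\in G$. Their commutator has finite order and acts trivially on the
connected manifold $F$, so it acts on $\Lambda$ by a constant. Choose $\kappa\in\RR$
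such that
$$ab=e^{2\pi\imag\kappa}\,ba\quad\text{on }\Lambda.$$
Let $M$ be the quotient of $F\times\RR^2$ by the commuting transformations
$$(x,s,t)\mapsto(ax,s+1,t),\qquad(x,s,t)\mapsto(bx,s,t+1).$$
This is a closed oriented manifold of dimension $2d+2$ which fibers over $T^2$. We
identify $F$ with the fiber over the origin. The $G$-invariant forms on $F$, and the
forms $ds$ and $dt$, descend to $M$. Since $a$ and $b$ have finite order, $M$ is the
quotient of $F\times T^2$ by a finite group, and
\begin{equation}
\label{eq:kunneth}
H^*(M;\RR)=H^*(F;\RR)^{\la a,b\ra}\otimes H^*(T^2;\RR).
\end{equation}
In the next two lemmas we produce integral classes in $H^2(M;\RR)$.

\begin{lemma}
\label{lemma:lambda}
The class $\wt\lambda=\lambda-\kappa\,ds\,dt$ is integral.
\end{lemma}
\begin{proof}
The transformations of $\Lambda\times\RR^2$ given by
$$(y,s,t)\mapsto(ay,s+1,t),\qquad
(y,s,t)\mapsto(e^{2\pi\imag\kappa s}\,by,s,t+1)$$
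commute, so they define a line bundle on $M$. If $\nabla_\Lambda$ is a $G$-invariant
unitary connection on $\Lambda$, then both transformations preserve the connection
$\nabla_\Lambda-2\pi\imag\kappa\,t\,ds$, whose Chern form represents $\wt\lambda$.
\end{proof}

Choose lifts $u_0,w_0\in H^1(X;\RR)$ of $-\phi(a)$ and $-\phi(b)$. We use the same
symbol for a class on $X$ and for its restriction to $F$.

\begin{lemma}
\label{lemma:omega}
For any $u\in u_0+H^1(X;\ZZ)$ and $w\in w_0+H^1(X;\ZZ)$ there is some $\mu\in\RR$
such that the following class is integral:
\begin{equation}
\label{eq:omega-tilde}
\wt\omega=[\omega]+ds\wedge u+dt\wedge w+\mu\,ds\,dt.
\end{equation}
\end{lemma}
\begin{proof}
In the Serre spectral sequence of $M\to T^2$ with integer coefficients, the groups
$E_2^{2,0}=\ZZ$ and $E_2^{2,1}=H^1(F;\ZZ)$ are torsion free. Here we use that $G$
acts trivially on $H^1(F;\ZZ)$. By (\ref{eq:kunneth}) the differentials with values
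in these groups vanish over $\RR$, so they vanish. It follows that all the classes
in $H^1(F;\ZZ)$ extend to $M$, and that so does the invariant class $c_1(L|_F)$.

Let $\wt L\to M$ be a line bundle extending $L|_F$. By (\ref{eq:kunneth}) it has a
unitary connection with Chern form
$$\omega_\Gamma+ds\wedge u'+dt\wedge w'+\mu'\,ds\,dt,$$
where $u',w'$ are closed invariant $1$-forms on $F$ and $\mu'\in\RR$. Let $\gamma$
be a loop in $F$, and consider in $M$ the cylinder
$\{(\gamma(\tau),s,0)\mid0\leq s\leq1\}$ with the orientation $ds\wedge d\tau$. Its
boundary is $a^{-1}\gamma-\gamma$, and the integral of the Chern form over it is
$\int_\gamma u'$. So the holonomy of $\wt L$ satisfies
$$\hol(a^{-1}\gamma)=e^{2\pi\imag\int_\gamma u'}\hol(\gamma).$$
Over $F$ this connection differs from $\nabla$ by a closed $1$-form, which has the
same periods on $\gamma$ and on $a^{-1}\gamma$. Hence the same formula holds for the
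holonomy of $\nabla$. Comparing with (\ref{eq:flux}) we find that
$u-[u']\in H^1(F;\ZZ)$. In the same way $w-[w']\in H^1(F;\ZZ)$.

Extend $u-[u']$ and $w-[w']$ to classes $\theta_1,\theta_2\in H^1(M;\ZZ)$. In terms
of (\ref{eq:kunneth}), these differ from $u-[u']$ and $w-[w']$ by linear combinations
of $ds$ and $dt$. So the integral class
$c_1(\wt L)+ds\wedge\theta_1+dt\wedge\theta_2$ has the form (\ref{eq:omega-tilde}).
\end{proof}

We can now complete the proof of the proposition. Write
$$v=\int_F\omega^d,\qquad\ell=\int_F\lambda\,\omega^{d-1},$$
$$B(u,w)=\int_Fu\,w\,\omega^{d-1},\qquad
B'(u,w)=\int_F\lambda\,u\,w\,\omega^{d-2},$$
with $B'=0$ if $d=1$. Take $u,w,\mu$ as in Lemma \ref{lemma:omega}. Using the identity
$(ds\wedge u+dt\wedge w)^2=-2\,ds\,dt\,u\,w$ we compute
\begin{align*}
I_1:=\int_M\wt\omega^{d+1}&=(d+1)\big(\mu v-d\,B(u,w)\big),\\
I_2:=\int_M\wt\lambda\,\wt\omega^{d}&=-\kappa v+d\,\mu\ell-d(d-1)B'(u,w).
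\end{align*}
By Lemmas \ref{lemma:lambda} and \ref{lemma:omega} both numbers are integers. The
unknown $\mu$ cancels in the integer
$$d\,\ell\,I_1-(d+1)v\,I_2=(d+1)v^2\kappa-Q(u,w),$$
where
$$Q=(d+1)\big(d^2\ell\,B-d(d-1)\,v\,B'\big).$$
Thus $Q$ is a bilinear form on $H^1(X;\RR)$ which is integral on $H^1(X;\ZZ)$ and is
determined by $d$ and the numbers (\ref{eq:numbers}). We have proved that
\begin{equation}
\label{eq:congruence}
(d+1)v^2\kappa\equiv Q(u,w)\pmod\ZZ
\end{equation}
for all $u\in u_0+H^1(X;\ZZ)$ and $w\in w_0+H^1(X;\ZZ)$. The left hand side does not
depend on $u$ or $w$. Therefore
\begin{equation}
\label{eq:dual}
Q(\eta,w_0)\in\ZZ\quad\text{and}\quad Q(u_0,\eta)\in\ZZ
\qquad\text{for all }\eta\in H^1(X;\ZZ).
\end{equation}

Consider the linear forms $Q(\cdot,w)$ with $w\in H^1(X;\RR)$. Those which are integral
on $H^1(X;\ZZ)$ form a lattice. Those with $w\in H^1(X;\ZZ)$ form a sublattice with the
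same real span, so its index $m$ is finite, and it depends only on $Q$. By the first part
of (\ref{eq:dual}) we have $mQ(\cdot,w_0)=Q(\cdot,\eta)$ for some $\eta\in H^1(X;\ZZ)$.
By the second part, $mQ(u_0,w_0)=Q(u_0,\eta)$ is an integer. Now (\ref{eq:congruence})
gives $e\kappa\in\ZZ$, where
$$e=m(d+1)v^2.$$
This integer is positive because $\omega$ tames $J$.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:families}}
\label{s:main}

Suppose that $\omega$ tames $J$. Since $X$ is compact, there is some $K$ such that
$\jJ_K(\omega)$ contains a $C^2$ neighborhood of $J$ in the space of almost complex
structures. So Theorem \ref{thm:main} follows from Theorem \ref{thm:uniform}.

For Corollary \ref{cor:families}, let $X=\pi^{-1}(b_0)$. By Ehresmann's theorem $\pi$ is
smoothly trivial over a neighborhood of $b_0$. A trivialisation identifies $\pi^{-1}(b)$
with $(X,J_b)$, where $J_b$ depends smoothly on $b$. Choose $\omega$ and $K$ as above for
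$J_{b_0}$. Then $J_b\in\jJ_K(\omega)$ for all $b$ close to $b_0$, and
Theorem \ref{thm:uniform} applies.

\end{document}
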